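\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\en}[2]{|\!|\!|#1|\!|\!|_{#2}}

\begin{document}

\title{Jump Approximations of Stochastic Navier-Stokes Equations: a Criterion and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for two-dimensional Navier-Stokes equations with Lipschitz pure jump noise to converge in law to the equation with Brownian noise. We also obtain rates of convergence. They are optimal in fractional Sobolev norms, and optimal up to a power of a logarithm in the uniform norm.
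\end{abstract}

\section{Introduction}

Let $\mathcal O\subset\mathbb R^2$ be a bounded domain with $\mathcal C^3$ boundary. We study the stochastic Navier-Stokes equation (SNSE)
\begin{equation}\label{ns}
\left\{\begin{aligned}
&du+\big(-\Delta u+(u\cdot\nabla)u+\nabla\mathfrak P\big)dt=F(u)\,dt+\sum_{i\ge1}\sigma^i(u)\,dW^i,\\
&\operatorname{div}u=0,\qquad u|_{\partial\mathcal O}=0,\qquad u(0)=h,
\end{aligned}\right.
\end{equation}
where $u$ is the velocity, $\mathfrak P$ is the pressure, and the $W^i$ are independent Brownian motions. Let $u^\eps$ solve the same equation with the Brownian forcing replaced by compensated Poisson kicks $\sigma^\eps(u^\eps,z)$. We ask when $u^\eps$ converges in law to $u$, and how fast.

\vskip 0.3cm
Di Nunno and Zhang \cite{DZ} proved such convergence for a class of SPDEs that does not contain (\ref{ns}). Shang and Zhang \cite{SZ} proved it for (\ref{ns}) with finitely many Brownian motions, in the Skorohod space over the energy space $H$. Mohan \cite{Mo} treated Brinkman-Forchheimer equations. In addition to uniform Lipschitz and growth bounds and convergence of the covariances, the theorem of \cite{SZ} requires that
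\begin{itemize}
\item[(a)] the fourth moments of the jumps be uniformly bounded,
\item[(b)] the jumps tend to zero uniformly on balls of $H$,
\item[(c)] the total variance of the jumps converge to that of the Brownian noise.
\end{itemize}
Necessary and sufficient conditions are known for the one-dimensional heat equation with L\'evy white noise (Chong and Delerue \cite{CD}) and for the wave equation (Delerue \cite{De}). For scalar SDEs whose jumps are bounded by $r$, Fournier \cite{Fo} obtained a pathwise rate $r^{1/2-o(1)}$. We know of no converse and no rate for (\ref{ns}).

\vskip 0.3cm
This paper supplies both, and allows infinitely many Brownian motions. Theorem \ref{iff} shows that, under the Lipschitz and growth bounds alone, convergence holds for all initial data \emph{if and only if} two conditions hold at each point of $H$: the intensity of jumps above any fixed size tends to zero, and the truncated covariances converge weakly. Thus (a) and (c) can be deleted, and (b) can be replaced by a condition that is necessary.

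Theorem \ref{rate} is quantitative. Suppose that, on a large ball, the jumps are bounded by $r$ and the two covariances are within distance $\rho$ in the weak metric (\ref{dstar}) below. Put $\delta=\sqrt r+\rho$ and let $A$ be the Stokes operator. We construct a coupling for which, in probability,
\[
\sup_{t\le T}\|u^\eps(t)-u(t)\|_H=O\big(\delta\log^{7/2}(1/\delta)\big),\qquad
\|u^\eps-u\|_{L^2(0,T;D(A^{\alpha/2}))}=O(\delta^{1-\alpha})
\]
for $0<\alpha<1$. Proposition \ref{sharp} shows that the second order is exact for this class of equations, even when $\rho=0$. It also shows that the first cannot be lowered below $\delta\log^{1/2}(1/\delta)$. We do not determine the exact power of the logarithm.

\vskip 0.3cm
The proofs in \cite{DZ,SZ} use tightness and martingale problems. We follow instead the idea of \cite{Fo}: freeze the coefficients on short time intervals and couple the increments. Two difficulties then arise.

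First, the jumps may occupy arbitrarily many directions, and the coupling error must be kept out of the weakly damped low modes. Lemma \ref{clt} gives one coupling whose error is small under \emph{every} orthogonal projection of low rank. The bounds of \cite{Zh,EMZ,Bo} concern the full Euclidean norm, and the recent refinements \cite{FSWW,Ru} are formulated in the eigenbasis of the covariance. We need the spectral projections of $A$, which in general do not commute with the covariance. Our proof uses transport along an interpolation and Hermite expansions, in the manner of \cite{OV,LNP,Bo}, combined with a splitting along the spectrum of the covariance.

Second, the linear part of the error need not be small in the energy norm, and the two coupled noises are not martingales in a common filtration. We handle this by a pathwise stability estimate and a stopping argument that involves only the Brownian filtration.

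\vskip 0.3cm
Section 2 fixes the setting. Section 3 contains the two theorems and their proofs. Section 4 gives examples, including those that show optimality.

\section{Framework}

Let $V=\{x\in H_0^1(\mathcal O)^2:\operatorname{div}x=0\}$ and let $H$ be its closure in $L^2(\mathcal O)^2$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. The Stokes operator $A$ has an orthonormal basis of eigenvectors $e_k\in H^3(\mathcal O)^2\subset C^1(\overline{\mathcal O})^2$, see \cite{Te}. Its eigenvalues satisfy Weyl's law \cite{Me}, so that
\begin{equation}\label{weyl}
ck\le\lambda_k\le Ck,\qquad k\ge1 .
\end{equation}
Let $P_\Lambda$ be the orthogonal projection onto $\operatorname{span}\{e_k:\lambda_k\le\Lambda\}$. Its rank is at most $C\Lambda$. Write $\|x\|_\alpha=\|A^{\alpha/2}x\|$, so that $\|\cdot\|_1$ and $\|\cdot\|_{-1}$ are the norms of $V$ and $V^*$. The energy norm of a path is
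\[
\en{y}{t}^2=\sup_{s\le t}\|y(s)\|^2+\int_0^t\|y(s)\|_1^2\,ds .
\]
We use the Gagliardo-Nirenberg inequality with its dependence on the exponent \cite{Oz}:
\begin{equation}\label{gn}
\|x\|_{L^q}\le C\sqrt q\,\|x\|^{2/q}\|x\|_1^{1-2/q},\qquad x\in V,\quad 2\le q<\infty .
\end{equation}
Put $b(x,y,w)=\int_{\mathcal O}(x\cdot\nabla)y\cdot w$ and $\langle B(x),w\rangle=b(x,x,w)$. For $x,y,w\in V$,
\begin{equation}\label{b}
\begin{gathered}
b(x,y,w)=-b(x,w,y),\qquad |b(x,y,w)|\le\big\||x||w|\big\|_{L^2}\|y\|_1,\\
\|B(x)\|_{-1}\le C\|x\|\|x\|_1 .
\end{gathered}
\end{equation}

We call $W=(W^i)_{i\ge1}$ a Wiener process and regard $\sigma(x)=(\sigma^i(x))_{i\ge1}$ as a Hilbert-Schmidt operator from $\ell^2$ to $H$. Then (\ref{ns}) reads
\begin{equation}\label{eqW}
du=\big(-Au-B(u)+F(u)\big)dt+\sigma(u)\,dW,\qquad u(0)=h\in H .
\end{equation}

\noindent{\bf (H.1)} There is a constant $K$ such that $\|F(0)\|+\|\sigma(0)\|_{HS}\le K$ and
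\[
\|F(x)-F(y)\|+\|\sigma(x)-\sigma(y)\|_{HS}\le K\|x-y\|,\qquad x,y\in H .
\]
Under (H.1), equation (\ref{eqW}) has a unique adapted solution with paths in $C([0,T],H)\cap L^2(0,T;V)$ for every $T$, see e.g. \cite{PYZ}. The covariance of its noise at the point $x$ is $Q(x)=\sigma(x)\sigma(x)^*$.

\section{Approximation by equations with jumps}

For $\eps>0$, let $\nu_\eps$ be a $\sigma$-finite measure on a locally compact Polish space $Z$. Let $\widetilde N^\eps$ be a compensated $(\mathcal F_t)$-Poisson random measure with intensity $\nu_\eps(dz)dt$, and let $\sigma^\eps:H\times Z\to H$ be measurable. Consider
\begin{equation}\label{eqN}
\begin{gathered}
du^\eps=\big(-Au^\eps-B(u^\eps)+F(u^\eps)\big)dt+dM^\eps,\qquad u^\eps(0)=h,\\
M^\eps(t)=\int_0^t\!\!\int_Z\sigma^\eps(u^\eps(s-),z)\,\widetilde N^\eps(dz\,ds).
\end{gathered}
\end{equation}
The $m$ independent random measures of \cite{SZ} correspond to $Z=\{1,\dots,m\}\times(\mathbb R\setminus\{0\})$.

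\vskip 0.2cm
\noindent{\bf (H.2)} For all $\eps$ and all $x,y\in H$,
\[
\|\sigma^\eps(0,\cdot)\|_{L^2(\nu_\eps;H)}\le K,\qquad
\|\sigma^\eps(x,\cdot)-\sigma^\eps(y,\cdot)\|_{L^2(\nu_\eps;H)}\le K\|x-y\| .
\]
Under (H.1) and (H.2), equation (\ref{eqN}) has a unique adapted solution with paths in $D([0,T],H)\cap L^2(0,T;V)$. No higher moment is needed for this \cite{BPZ,PYZ}. Both hypotheses are in force from now on.

Define the truncated covariances
\[
Q^\eps_r(x)=\int_{\{\|\sigma^\eps(x,z)\|\le r\}}\sigma^\eps(x,z)\otimes\sigma^\eps(x,z)\,\nu_\eps(dz),\qquad r>0 .
\]
The condition that turns out to characterize convergence is the following.

\vskip 0.2cm
\noindent{\bf (H.3)} For every $x\in H$, as $\eps\to0$,
\begin{itemize}
\item[(i)] $\nu_\eps\{z:\|\sigma^\eps(x,z)\|>r\}\to0$ for every $r>0$;
\item[(ii)] $(Q_1^\eps(x)e_j,e_k)\to(Q(x)e_j,e_k)$ for all $j,k$.
\end{itemize}

We compare trace class covariances on $H$ by the Wasserstein distance in $V^*$ between the associated Gaussian laws:
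\begin{equation}\label{dstar}
d_*(Q,Q')^2=\inf\big\{\E\|Y-Y'\|_{-1}^2:\ Y\sim N(0,Q),\ Y'\sim N(0,Q')\big\}.
\end{equation}
Coupling only the low modes gives, for every $\Lambda>0$,
\begin{equation}\label{dbound}
d_*(Q,Q')\le\frac{\|(P_\Lambda QP_\Lambda)^{1/2}-(P_\Lambda Q'P_\Lambda)^{1/2}\|_{HS}}{\sqrt{\lambda_1}}
+\frac{\sqrt{\tr Q}+\sqrt{\tr Q'}}{\sqrt\Lambda}.
\end{equation}

\subsection{Preliminary estimates}

For a c\`adl\`ag $H$-valued process $M$ with $M(0)=0$, put $\cS M(t)=\int_0^te^{-(t-s)A}dM(s)$ whenever $M$ is a square integrable martingale or has finite variation.

\begin{lemma}\label{energy}
(i) $\E\en{u}{T}^2+\E\en{u^\eps}{T}^2\le C(1+\|h\|^2)$, where $C$ depends only on $K$ and $T$.

(ii) If $M$ is a square integrable martingale and $\theta$ is a bounded stopping time, then $\E\en{\cS M}{\theta}^2\le C\E\|M(\theta)\|^2$. If $M$ has finite variation, then $\en{\cS M}{T}\le C\operatorname{Var}_{[0,T]}M$.

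(iii) Let $\tau>0$. Suppose that $M=\sigma_0W$ with $\|\sigma_0\|_{HS}^2\le K_1$, or that $M(t)=\int_0^t\int_Zg(z)\widetilde N^\eps(dz\,ds)$ with $\|g\|\le\sqrt\tau$ and $\int\|g\|^2d\nu_\eps\le K_1$. Then
\[
\Big\|\sup_{t\le\tau}\|\cS M(t)\|\Big\|_{L^p(\Omega)}\le C(K_1)\,p\sqrt\tau,\qquad p\ge1 .
\]
\end{lemma}

\noindent{\bf Proof}. For a martingale $M$ and $y=\cS M$, It\^o's formula gives
\[
\|y(t)\|^2+2\int_0^t\|y\|_1^2ds=2\int_0^t(y(s-),dM(s))+[M]_t .
\]
By Davis' inequality, the expected supremum of the stochastic term up to time $\theta$ is at most $\frac12\E\sup_{s\le\theta}\|y(s)\|^2+C\E[M]_\theta$. After localization this proves the first part of (ii). The same computation, with $\langle B(x),x\rangle=0$ and Gronwall's lemma, proves (i). The second part of (ii) follows from $\en{e^{-\cdot A}x}{T}\le2\|x\|$ and Minkowski's inequality.

For (iii), let $\varphi(y)=\exp\sqrt{1+\|y\|^2/\tau}$. The gradient $\nabla\varphi(y)$ is a nonnegative multiple of $y$, and $\|D^2\varphi\|\le2\varphi/\tau$. Also $\varphi(y+\xi)\le e\varphi(y)$ when $\|\xi\|\le\sqrt\tau$. By It\^o's formula, $e^{-eK_1t/\tau}\varphi(P_\Lambda\cS M(t))$ is a nonnegative supermartingale for each $\Lambda$. The maximal inequality and $\Lambda\to\infty$ give
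\[
\PP\Big(\sup_{t\le\tau}\|\cS M(t)\|>a\sqrt\tau\Big)\le e^{1+eK_1-a},\qquad a>0,
\]
which implies (iii). $\blacksquare$

\vskip 0.3cm
The next lemma is deterministic. It allows a perturbation $y'$ that is small in $L^\infty(0,T;H)$ but only bounded in the energy norm.

\begin{lemma}\label{stab}
Suppose that $\en{v_1}{T},\en{v_2}{T}\le R$ and $v_1-v_2=w+y+y'$, where all three terms have finite energy norm and
\[
\partial_tw+Aw=B(v_2)-B(v_1)+F(v_1)-F(v_2),\qquad w(0)=0 .
\]
Then, for $t\le T$ and $q\ge4$,
\[
\en{w}{t}\le C\Big(\en{y}{t}+\sqrt q\,\en{y'}{T}^{2/q}\sup_{s\le T}\|y'(s)\|^{1-2/q}\Big),
\]
where $C$ depends only on $\mathcal O,K,T,R$.
\end{lemma}

\noindent{\bf Proof}. Put $f=y+y'$. By (\ref{b}),
\[
\tfrac12\tfrac{d}{dt}\|w\|^2+\|w\|_1^2=-b(w,v_1,w)+b(f,w,v_1)+b(v_2,w,f)+(F(v_1)-F(v_2),w).
\]
Since $|b(w,v_1,w)|\le C\|w\|\|w\|_1\|v_1\|_1$, Young's inequality and Gronwall's lemma yield
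\begin{equation}\label{gron}
\en{w}{t}^2\le C\int_0^t\Big(\|f\|^2+\sum_{i=1}^2\big\||f||v_i|\big\|_{L^2}^2\Big)ds .
\end{equation}
Apply (\ref{gn}) with the exponents $q$ and $2q/(q-2)\le4$. This gives
\[
\big\||y'||v_i|\big\|_{L^2}^2\le Cq\,\|v_i\|^{4/q}\|v_i\|_1^{2-4/q}\|y'\|^{2-4/q}\|y'\|_1^{4/q}.
\]
By H\"older's inequality in time,
\[
\int_0^t\big\||y'||v_i|\big\|_{L^2}^2ds\le CqR^2\en{y'}{t}^{4/q}\sup_{s\le t}\|y'(s)\|^{2-4/q}.
\]
The same estimate with $q=4$ bounds the corresponding integral for $y$ by $CR^2\en{y}{t}^2$. Insert both bounds in (\ref{gron}). $\blacksquare$

\vskip 0.3cm
We now construct the Gaussian coupling.

\begin{lemma}\label{clt}
Let $\mu$ be a L\'evy measure on $\mathbb R^n$ concentrated on $\{|\xi|\le r\}$, and put $\Sigma=\int\xi\xi^{\top}\mu(d\xi)$. Let $X(t)$ be the centered pure jump L\'evy process with L\'evy measure $\mu$. There is a coupling of $X(1)$ with $Y\sim N(0,\Sigma)$ such that, for every $k\ge1$ and every orthogonal projection $\Pi$ of rank at most $k$,
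\[
\E|\Pi(X(1)-Y)|^2\le Cr^2k\log^4\Big(e+\frac{\tr\Sigma}{kr^2}\Big).
\]
The constant $C$ is absolute.
\end{lemma}

\noindent{\bf Proof}. By scaling we may take $r=1$. Let $\Pi_0$ be the spectral projection of $\Sigma$ for $[0,1]$, and let $\Pi_j$, $j\ge1$, be the one for $(4^{j-1},4^j]$. Only finitely many are nonzero. Write $\xi_j=\Pi_j\xi$ and $\xi_{>j}=\sum_{i>j}\xi_i$. Let $\gamma$ be a standard Gaussian vector independent of $X$, and set
\[
\Gamma_\theta=I+\theta\Sigma,\qquad U_\theta=X(1-\theta)+\Gamma_\theta^{1/2}\gamma,\qquad0\le\theta\le1 .
\]

Step 1. We find a velocity field for the law of $U_\theta$. For $f\in C_c^\infty(\mathbb R^n)$,
\[
\frac{d}{d\theta}\E f(U_\theta)=-\int\psi(\xi)\,\mu(d\xi),
\]
where
\[
\psi(\xi)=\E\big[f(U_\theta+\xi)-f(U_\theta)-\nabla f(U_\theta)\cdot\xi-\tfrac12D^2f(U_\theta)[\xi,\xi]\big].
\]
Put $\mathcal R(y)=e^{y\cdot\gamma-|y|^2/2}-1-y\cdot\gamma$. The Cameron-Martin formula and Gaussian integration by parts give
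\[
\nabla\psi(a)=\E\big[\nabla f(U_\theta)\,\mathcal R(\Gamma_\theta^{-1/2}a)\big].
\]
Since $\psi(0)=0$, we can telescope: $\psi(\xi)=\sum_j\int_0^1\xi_j\cdot\nabla\psi(\xi_{>j}+s\xi_j)\,ds$. Hence
\begin{equation}\label{cont}
\frac{d}{d\theta}\E f(U_\theta)=\E[\nabla f(U_\theta)\cdot v_\theta],\qquad v_\theta=\sum_jv_{\theta,j},
\end{equation}
where
\[
v_{\theta,j}=-\int_0^1\!\!\int\xi_j\,\mathcal R\big(\Gamma_\theta^{-1/2}(\xi_{>j}+s\xi_j)\big)\,\mu(d\xi)\,ds .
\]
These integrals converge in $L^2(\Omega)$, because $\E\mathcal R(y)^2\le|y|^4$ for $|y|\le1$.

\vskip 0.2cm
Step 2. We estimate $v_{\theta,j}$ in an arbitrary direction $\phi\in\mathbb R^n$. Fix $j$, $s$ and $\theta>0$, and put $a(\xi)=\phi\cdot\xi_j$ and $y(\xi)=\Gamma_\theta^{-1/2}(\xi_{>j}+s\xi_j)$. The choice of the $\Pi_j$ ensures that
\[
\int a^2d\mu\le4^j|\Pi_j\phi|^2,\qquad |y|^2\le1\wedge\frac{4}{1+\theta4^j},\qquad
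\int yy^\top d\mu\le\Sigma\Gamma_\theta^{-1}\le\theta^{-1}I .
\]
The last bound implies $|\int cy\,d\mu|^2\le\theta^{-1}\int c^2d\mu$ for every scalar $c\in L^2(\mu)$. Apply this to each coordinate $c$ of the tensor $a\,y^{\otimes(m-1)}$ and sum, to get
\[
\Big|\int a\,y^{\otimes m}d\mu\Big|^2\le\theta^{-1}\int a^2|y|^{2m-2}d\mu .
\]
As $\E\mathcal R(y)\mathcal R(y')=\sum_{m\ge2}(y\cdot y')^m/m!$, it follows that
\[
\E\Big(\int a\,\mathcal R(y)\,d\mu\Big)^2=\sum_{m\ge2}\frac1{m!}\Big|\int a\,y^{\otimes m}d\mu\Big|^2
\le\frac{4^{j+1}|\Pi_j\phi|^2}{\theta(1+\theta4^j)} .
\]
By Minkowski's inequality in $s$, the same bound holds for $\E(\phi\cdot v_{\theta,j})^2$. Summing over an orthonormal basis of the range of $\Pi$, we obtain
\begin{equation}\label{vel}
\|\Pi v_{\theta,j}\|_{L^2(\Omega)}\le\frac{2^{j+1}}{\sqrt{\theta(1+\theta4^j)}}\,\big(\tr\Pi\Pi_j\big)^{1/2}.
\end{equation}
The integral over $\theta\in(0,1)$ of the first factor is at most $C(1+j)$. Moreover $\tr\Pi\Pi_j\le k$ for all $j$, and $\tr\Pi\Pi_j\le\operatorname{rank}\Pi_j\le4^{1-j}\tr\Sigma$ for $j\ge1$. Therefore
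\begin{equation}\label{length}
\int_0^1\|\Pi v_\theta\|_{L^2(\Omega)}d\theta\le C\sqrt k\,\log^2(e+\tr\Sigma/k).
\end{equation}

Step 3. By (\ref{cont}), the laws of $U_\theta$ solve the continuity equation with the field $\bar v_\theta(x)=\E[v_\theta\,|\,U_\theta=x]$. By (\ref{vel}) with $\Pi=I$, we have $\int_0^1\E|\bar v_\theta(U_\theta)|^{3/2}d\theta<\infty$. The superposition principle \cite[Theorem 8.2.1]{AGS} then provides a random absolutely continuous curve $\chi$ such that $\chi_\theta$ has the law of $U_\theta$ and $\dot\chi_\theta=\bar v_\theta(\chi_\theta)$. This curve does not depend on $\Pi$, and $\|\Pi(\chi_1-\chi_0)\|_{L^2(\Omega)}$ is at most the left side of (\ref{length}).

On an extension of the probability space we can write $\chi_0=X(1)+\gamma'$ and $\chi_1=Y+\gamma''$, with $\gamma',\gamma''$ standard Gaussian. Since $\|\Pi(\gamma'-\gamma'')\|_{L^2(\Omega)}\le2\sqrt k$, the lemma follows. $\blacksquare$

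\subsection{The rate of convergence}

We prove the quantitative theorem first. The convergence criterion is deduced from it in the next subsection.

\begin{theorem}\label{rate}
Assume (H.1) and (H.2). Let $T>0$ and $\eta,\alpha\in(0,1)$. There are constants $R$ and $C$, depending only on $\mathcal O,K,T,\|h\|,\eta,\alpha$, with the following property. Let $0<\delta\le1/e$, and suppose that for all $\|x\|\le R$
\begin{equation}\label{hyp}
\int_{\{\|\sigma^\eps(x,z)\|>\delta^2\}}\big(\|\sigma^\eps(x,z)\|^2\wedge1\big)\nu_\eps(dz)+d_*\big(Q^\eps_{\delta^2}(x),Q(x)\big)^2\le\delta^2 .
\end{equation}
Then $u^\eps$ and $u$ can be realized on one probability space so that, with probability at least $1-\eta$,
\begin{gather}
\sup_{t\le T}\|u^\eps(t)-u(t)\|\le C\delta\log^{7/2}(1/\delta),\label{rate1}\\
\Big(\int_0^T\|u^\eps(t)-u(t)\|_\alpha^2\,dt\Big)^{1/2}\le C\delta^{1-\alpha}.\label{rate2}
\end{gather}
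It is enough that (\ref{hyp}) hold on a certain finite set $\cN$, which depends only on $\mathcal O$, $R$ and $\delta$.
\end{theorem}

\noindent{\bf Proof}. Put
\[
\tau=\delta^2,\qquad t_k=k\tau,\qquad L=\log(1/\delta)\ge1,\qquad\ell(a)=a\log^4(e+1/a).
\]
By Lemma \ref{energy}(i) we can choose $R$ so that each of $\en{u}{T}$ and $\en{u^\eps}{T}$ exceeds $R$ with probability at most $\eta/8$. Let $\cN$ be a finite $\delta$-net in the compact set $\{x\in P_{1/\tau}H:\|x\|\le R\}$. Choose a Borel map $\pi:H\to\cN$ with $\|\pi(x)-P_{1/\tau}x\|\le\delta$ whenever $\|x\|\le R$. Finally, let
\[
g(x,z)=\sigma^\eps(x,z)\mathbf 1_{\{\|\sigma^\eps(x,z)\|\le\tau\}} .
\]
Step 1 constructs the coupling and splits the error into four terms. Steps 2 and 3 estimate two of them, and Step 4 closes the estimate.

\vskip 0.3cm
Step 1. Fix $x\in\cN$ and put $\xi_x=\int_0^\tau\int_Zg(x,z)\widetilde N^\eps(dz\,ds)$. The L\'evy measure of $P_{1/\tau}\xi_x$ is concentrated on the ball of radius $\tau$, and its covariance has trace at most $C\tau$. Lemma \ref{clt} couples $P_{1/\tau}\xi_x$ with $P_{1/\tau}Y$, where $Y\sim N(0,\tau Q^\eps_\tau(x))$.

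By (\ref{hyp}), $Y$ can be coupled with a Wiener path $\omega$ on $[0,\tau]$ so that $\E\|Y-\sigma(x)\omega(\tau)\|_{-1}^2\le2\tau^2$. Glue these couplings, and use $\operatorname{rank}P_\Lambda\le C\Lambda$ and $\|P_\Lambda\cdot\|^2\le\Lambda\|\cdot\|_{-1}^2$. We obtain a joint law of $(\xi_x,\omega)$ with
\begin{equation}\label{block}
\E\|P_\Lambda(\xi_x-\sigma(x)\omega(\tau))\|^2\le C\tau\,\ell(\tau\Lambda),\qquad0<\Lambda\le1/\tau .
\end{equation}
By the transfer theorem \cite[Theorem 6.10]{Ka}, this law is realized by $\omega=\Phi_x(\xi_x,\vartheta)$. Here $\Phi_x$ is measurable, and $\vartheta$ is uniform on $[0,1]$ and independent of $\xi_x$.

Let $\vartheta_0,\vartheta_1,\dots$ be independent uniform variables, independent of $\mathcal F_\infty$. Set $x_k=\pi(u^\eps(t_k))$, and $x(s)=x_k$ for $t_k<s\le t_{k+1}$. Define
\[
M(t)=\int_0^t\!\!\int_Zg(x(s),z)\widetilde N^\eps(dz\,ds),
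\]
and define $W$ by $W(0)=0$ and
\[
W(t_k+\cdot)-W(t_k)=\Phi_{x_k}\big(M(t_{k+1})-M(t_k),\vartheta_k\big)\quad\text{on }[0,\tau].
\]
Let $\cG_k=\mathcal F_{t_k}\vee\sigma(\vartheta_0,\dots,\vartheta_{k-1})$. The $k$-th piece of $W$ is $\cG_{k+1}$-measurable, and its conditional law given $\cG_k$ is Wiener measure. Hence $W$ is a Wiener process for the filtration
\[
\mathcal H_t=\cG_k\vee\sigma(W(s):s\le t),\qquad t_k\le t<t_{k+1},
\]
and for its usual augmentation, which we use below. The process $x(\cdot)$ is predictable for both $(\mathcal F_t)$ and $(\mathcal H_t)$.

Let $u$ solve (\ref{eqW}) with this $W$. Put $\overline M(t)=\int_0^t\sigma(x(s))dW(s)$ and
\[
y_1=\cS(M^\eps-M),\qquad y_2=\cS M-\cS\overline M,\qquad
y_3=\cS\Big(\int_0^\cdot\big(\sigma(x(s))-\sigma(u(s))\big)dW(s)\Big).
\]
Each stochastic integral is taken in the filtration of its own noise. Then
\begin{equation}\label{split}
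u^\eps-u=w+y_1+y_2+y_3,
\end{equation}
where $w$ solves, path by path, the equation of Lemma \ref{stab} with $v_1=u^\eps$ and $v_2=u$.

\vskip 0.3cm
Step 2. Let $\theta=T\wedge\inf\{t:\en{u^\eps}{t}>R\}$. We claim that
\begin{equation}\label{freeze}
\E\int_0^\theta\|u^\eps(s)-x(s)\|^2ds\le C\delta^2,\qquad\E\en{y_1}{\theta}\le C\delta .
\end{equation}
The drift $f=-Au^\eps-B(u^\eps)+F(u^\eps)$ satisfies $\int_0^\theta\|f\|_{-1}^2ds\le C$, by (\ref{b}). For $t_k<s\le t_{k+1}$ and $s<\theta$, write
\[
u^\eps(s)-x(s)=(I-P_{1/\tau})u^\eps(s)+P_{1/\tau}\big(u^\eps(s)-u^\eps(t_k)\big)+\big(P_{1/\tau}u^\eps(t_k)-x_k\big).
\]
It follows that
\[
\|u^\eps(s)-x(s)\|^2\le4\Big(\tau\|u^\eps(s)\|_1^2+\int_{t_k}^s\|f\|_{-1}^2\,dt+\|M^\eps(s\wedge\theta)-M^\eps(t_k\wedge\theta)\|^2+\tau\Big).
\]
The martingale increment has second moment at most $C\tau$. Integration in $s$ proves the first bound in (\ref{freeze}).

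The integrand of $M^\eps-M$ is the sum of
\[
\sigma^\eps(u^\eps(s-),z)-\sigma^\eps(x(s),z),\qquad
\sigma^\eps\mathbf 1_{\{\tau<\|\sigma^\eps\|\le1\}},\qquad
\sigma^\eps\mathbf 1_{\{\|\sigma^\eps\|>1\}},
\]
where the last two are evaluated at $(x(s),z)$. The first two martingales have second moment at most $C\delta^2$ at time $\theta$, by (H.2), the bound just proved, and (\ref{hyp}). By the Cauchy-Schwarz inequality and (\ref{hyp}), the third has expected total variation at most
\[
2T\max_{x\in\cN}\|\sigma^\eps(x,\cdot)\|_{L^2(\nu_\eps;H)}\,\nu_\eps\{\|\sigma^\eps(x,\cdot)\|>1\}^{1/2}\le C\delta .
\]
Lemma \ref{energy}(ii) now gives the second bound in (\ref{freeze}).

\vskip 0.3cm
Step 3. We show that
\begin{equation}\label{y2}
\E\en{y_2}{T}^2\le C,\qquad\E\int_0^T\|y_2\|_\alpha^2dt\le C\delta^{2-2\alpha},\qquad\E\sup_{t\le T}\|y_2(t)\|\le C\delta L^3 .
\end{equation}
The first bound is Lemma \ref{energy}(ii), applied to $M$ and to $\overline M$ separately. For $t_k\le t\le t_{k+1}$ put
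\[
\zeta_k(t)=\int_{t_k}^te^{-(t-s)A}dM(s)-\int_{t_k}^te^{-(t-s)A}d\overline M(s),\qquad D_k=\zeta_k(t_{k+1}).
\]
Then
\begin{equation}\label{sum}
y_2(t)=\sum_{k<m}e^{-(t-t_{k+1})A}D_k+\zeta_m(t),\qquad t_m\le t\le t_{m+1}.
\end{equation}
The $k$-th summand is $\cG_{k+1}$-measurable and is centered given $\cG_k$. Only the first $n=\lceil T/\tau\rceil$ intervals are involved.

If the semigroup is replaced by the identity in $D_k$, the result is controlled by (\ref{block}), conditionally on $\cG_k$. Since $\|P_\Lambda(e^{-sA}-I)\|\le\tau\Lambda$ for $s\le\tau$, this replacement changes $P_\Lambda D_k$ by a term with conditional second moment at most $C\tau(\tau\Lambda)^2$. We also have $\E[\|D_k\|^2|\cG_k]\le C\tau$, and $\ell(a)\ge a$. Altogether,
\begin{equation}\label{key}
\E\big[\|P_\Lambda D_k\|^2\,\big|\,\cG_k\big]\le C\tau\big(\ell(\tau\Lambda)\wedge1\big)\qquad\text{for all }\Lambda>0 .
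\end{equation}

By orthogonality in (\ref{sum}),
\[
\E\int_0^T\|y_2\|_\alpha^2dt\le\sum_{k<n}\Big(\tfrac12\E\|D_k\|_{\alpha-1}^2+\E\int_{t_k}^{t_{k+1}}\|\zeta_k\|_\alpha^2dt\Big).
\]
Since $0<\alpha<1$, (\ref{key}) gives
\begin{align*}
\E\|D_k\|_{\alpha-1}^2&=(1-\alpha)\int_0^\infty\Lambda^{\alpha-2}\,\E\|P_\Lambda D_k\|^2d\Lambda\\
&\le C\tau^{2-\alpha}\int_0^\infty a^{\alpha-2}(\ell(a)\wedge1)\,da\le C\tau^{2-\alpha}.
\end{align*}
By Lemma \ref{energy}(ii), the integrals of $\E\|\zeta_k\|^2$ and $\E\|\zeta_k\|_1^2$ over $[t_k,t_{k+1}]$ are at most $C\tau^2$ and $C\tau$, respectively. By interpolation, the integral of $\E\|\zeta_k\|_\alpha^2$ is at most $C\tau^{2-\alpha}$. Summing over $k$ proves the second bound in (\ref{y2}).

For the third bound we use Pinelis' inequality \cite[Theorem 4.1]{Pi}. It states that, for Hilbert space valued martingale differences $d_k$ and $p\ge2$,
\begin{equation}\label{pin}
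\Big\|\sum_kd_k\Big\|_{L^p}\le C\sqrt p\,\Big\|\Big(\sum_k\E[\|d_k\|^2|\cG_k]\Big)^{1/2}\Big\|_{L^p}+Cp\,\Big\|\max_k\|d_k\|\Big\|_{L^p},
\end{equation}
with $C$ absolute. Take $p=2L$, so that $n^{1/p}\le C$. Lemma \ref{energy}(iii), applied conditionally on $\cG_k$ to both parts of $\zeta_k$, gives
\begin{equation}\label{osc}
\Big\|\max_{k<n}\sup_{t_k\le t\le t_{k+1}}\|\zeta_k(t)\|\Big\|_{L^p}\le CL\sqrt\tau .
\end{equation}
For $j\ge1$, the identity $\|e^{-sA}x\|^2=\int_0^\infty2se^{-2s\Lambda}\|P_\Lambda x\|^2d\Lambda$ and (\ref{key}) give
\[
\E\big[\|e^{-j\tau A}D_k\|^2\,\big|\,\cG_k\big]\le C\tau\int_0^\infty e^{-2a}\ell(a/j)\,da\le C\tau\,\frac{\log^4(e+j)}{j}.
\]
So at $t=t_m$, the conditional second moments of the summands in (\ref{sum}) add up to at most $C\tau L^5$. By (\ref{pin}) and (\ref{osc}), $\|y_2(t_m)\|_{L^p}\le C\sqrt\tau L^3$ for all $m\le n$. Taking the maximum over $m$ costs only the factor $n^{1/p}$. Between grid points we use $y_2(t)=e^{-(t-t_m)A}y_2(t_m)+\zeta_m(t)$ and (\ref{osc}). This completes the proof of (\ref{y2}).

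\vskip 0.3cm
Step 4. By the choice of $R$, (\ref{freeze}), (\ref{y2}) and Markov's inequality, there is an event $\Omega_0$ of probability at least $1-\eta/2$ on which $\en{u}{T}\le R$, $\en{u^\eps}{T}\le R$ and
\begin{gather*}
\int_0^T\|u^\eps(s)-x(s)\|^2ds\le C\delta^2,\qquad\en{y_1}{T}\le C\delta,\\
\en{y_2}{T}\le C,\qquad\int_0^T\|y_2\|_\alpha^2dt\le C\delta^{2-2\alpha},\qquad\sup_{t\le T}\|y_2(t)\|\le C\delta L^3 .
\end{gather*}
Put $\beta=\delta L^{7/2}$. Apply Lemma \ref{stab} with $y=y_1+y_3$, $y'=y_2$ and $q=4L$. Since $\delta^{-2/q}=\sqrt e$, we find that on $\Omega_0$
\begin{equation}\label{wbound}
\en{w}{t}\le C(\beta+\en{y_3}{t}),\qquad t\le T .
\end{equation}
Together with (\ref{split}), this shows that for a deterministic constant $C_1$, on $\Omega_0$,
\begin{equation}\label{adapted}
\int_0^t\|x(s)-u(s)\|^2ds\le C_1\Big(\beta^2+\int_0^t\en{y_3}{s}^2ds\Big),\qquad t\le T .
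\end{equation}

The process $u^\eps$ need not be $(\mathcal H_t)$-adapted, but it no longer appears in (\ref{adapted}). Both sides of (\ref{adapted}) are continuous $(\mathcal H_t)$-adapted processes on the whole probability space. Let $\theta'$ be the minimum of $T$ and the infimum of the times at which the inequality fails. Then $\theta'$ is an $(\mathcal H_t)$-stopping time, the inequality holds on $[0,\theta']$, and $\theta'=T$ on $\Omega_0$. By Lemma \ref{energy}(ii) and (H.1),
\[
\E\en{y_3}{t\wedge\theta'}^2\le C\E\int_0^{t\wedge\theta'}\|x(s)-u(s)\|^2ds\le C\beta^2+C\int_0^t\E\en{y_3}{s\wedge\theta'}^2ds .
\]
The left side is finite by Lemma \ref{energy}, so Gronwall's lemma gives $\E\en{y_3}{\theta'}^2\le C\beta^2$.

Remove from $\Omega_0$ a set of probability at most $\eta/2$, so that $\en{y_3}{T}\le C\beta$ on the remainder. There, (\ref{split}) and (\ref{wbound}) give $\en{u^\eps-u-y_2}{T}\le C\beta$. Since $\beta\le C\delta^{1-\alpha}$, the bounds on $y_2$ yield (\ref{rate1}) and (\ref{rate2}). $\blacksquare$

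\subsection{The weak convergence}

Let $\mu^h_\eps$ and $\mu^h$ be the laws of $u^\eps$ and $u$ on $D([0,T],H)$, equipped with the Skorohod topology.

\begin{theorem}\label{iff}
Assume (H.1) and (H.2), and let $T>0$. Then $\mu_\eps^h$ converges weakly to $\mu^h$ for every $h\in H$ if and only if (H.3) holds.

In that case $u^\eps$ also converges in law to $u$ in $L^2(0,T;D(A^{\alpha/2}))$ for every $\alpha<1$. Moreover, convergence of $\mu_\eps^h$ to $\mu^h$ for a single $h$ already implies both parts of (H.3) at $x=h$.
\end{theorem}

\noindent{\bf Proof}. Step 1. Assume (H.3), and fix $x\in H$ and $\delta\le1/e$. The integral in (\ref{hyp}) and the trace of $Q_1^\eps(x)-Q^\eps_{\delta^2}(x)\ge0$ are both at most $\nu_\eps\{\|\sigma^\eps(x,\cdot)\|>\delta^2\}$, which tends to zero. Hence the matrix entries of $Q^\eps_{\delta^2}(x)$ converge to those of $Q(x)$. The traces are bounded by (H.2), so (\ref{dbound}) gives $d_*(Q^\eps_{\delta^2}(x),Q(x))\to0$.

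Thus, for given $\eta$ and $\delta$, condition (\ref{hyp}) holds on the finite set $\cN$ once $\eps$ is small. By Theorem \ref{rate}, the upper limit of the Prohorov distance between $\mu^h_\eps$ and $\mu^h$ is at most $\eta+C\delta\log^{7/2}(1/\delta)$. Let $\delta\to0$ and then $\eta\to0$. The same argument with (\ref{rate2}) gives convergence in $L^2(0,T;D(A^{\alpha/2}))$.

\vskip 0.3cm
Step 2. Suppose that $\mu^h_\eps\to\mu^h$ for some $h$. We prove (H.3)(i) at $h$. If it fails, there are $r,c>0$ such that $\nu_\eps\{\|\sigma^\eps(h,\cdot)\|>2r\}\ge2c$ along a sequence. By (H.2) and Chebyshev's inequality, for small $\rho>0$ we have along this sequence
\[
\nu_\eps\{\|\sigma^\eps(x,\cdot)\|>r\}\ge2c-K^2\rho^2/r^2\ge c\qquad\text{whenever }\|x-h\|\le\rho .
\]
Let $\theta_\eps$ be the minimum of $T$, the first time at which $\|u^\eps-h\|>\rho$, and the time of the first jump of $u^\eps$ with norm greater than $r$. There is at most one such jump in $(0,\theta_\eps]$. The compensation formula therefore gives
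\[
\PP\Big(\sup_{t\le T}\|u^\eps(t)-u^\eps(t-)\|>r\Big)\ge\E\int_0^{\theta_\eps}\nu_\eps\{\|\sigma^\eps(u^\eps(s-),\cdot)\|>r\}\,ds\ge c\,\E\theta_\eps .
\]
The left side tends to zero, because $u$ is continuous. For the same reason,
\[
\liminf_{\eps\to0}\PP(\theta_\eps\ge t)\ge\PP\Big(\sup_{s\le t}\|u(s)-h\|<\rho\Big)>0
\]
for small $t>0$. This is a contradiction.

\vskip 0.3cm
Step 3. We prove (H.3)(ii) at $h$. Let $\phi$ be a finite linear combination of the $e_k$. Pass to a subsequence along which $(Q_1^\eps(h)\phi,\phi)$ has a limit $q$. By polarization it suffices to show that $q=(Q(h)\phi,\phi)$.

Let $m_0^\eps(t)=\int_0^t\int_Z(\sigma^\eps(h,z),\phi)\widetilde N^\eps(dz\,ds)$. By Step 2 and (H.2),
\[
\int_{\{\|\sigma^\eps(h,\cdot)\|>1\}}\|\sigma^\eps(h,\cdot)\|\,d\nu_\eps+\int_{\{\|\sigma^\eps(h,\cdot)\|\le1\}}\|\sigma^\eps(h,\cdot)\|^3d\nu_\eps\to0 .
\]
The L\'evy-Khintchine formula then gives $\E e^{im_0^\eps(t)/\sqrt t}\to e^{-q/2}$ for each $t>0$.

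Next, put $m^\eps=(M^\eps,\phi)$. By (\ref{eqN}),
\[
m^\eps(t)=(u^\eps(t)-h,\phi)+\int_0^t\big[(u^\eps,A\phi)-b(u^\eps,\phi,u^\eps)-(F(u^\eps),\phi)\big]ds .
\]
Since $\nabla\phi$ is bounded, the right side is a functional on $D([0,T],H)$ that is continuous at continuous paths. Hence $m^\eps(t)$ converges in law to $m(t)=(\int_0^t\sigma(u)dW,\phi)$.

Stopping at the exit time of $u^\eps$ from the ball of radius $\rho$ about $h$, and using (H.2), we get
\[
\big|\E e^{im^\eps(t)/\sqrt t}-\E e^{im_0^\eps(t)/\sqrt t}\big|\le K\rho\|\phi\|+2\PP\Big(\sup_{s\le t}\|u^\eps(s)-h\|\ge\rho\Big).
\]
The same estimate, with $u$ in place of $u^\eps$, compares $m(t)$ with $(\sigma(h)W(t),\phi)$. Letting $\eps\to0$ yields
\[
\big|e^{-q/2}-e^{-(Q(h)\phi,\phi)/2}\big|\le2K\rho\|\phi\|+4\PP\Big(\sup_{s\le t}\|u(s)-h\|\ge\rho\Big).
\]
Let $t\to0$ and then $\rho\to0$. $\blacksquare$

\begin{remark}
{\rm Under condition (b) of the introduction, the truncation in (H.3) is inactive for small $\eps$. So (b) and the covariance condition of \cite{SZ} imply (H.3), and Theorem \ref{iff} contains the main theorem of \cite{SZ}. Condition (c) is not needed because variance that escapes to high modes is invisible to $d_*$: viscosity damps it before it can accumulate in the $H$-norm.}
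\end{remark}

\section{Examples}

We first apply Theorem \ref{rate} to the family of approximations proposed in \cite[Section 4]{SZ}.

\begin{example}
{\rm Take one Brownian motion, and let $\sigma^\eps(x,z)=\sigma(a_\eps(z)x)f_\eps(z)$. Here $a_\eps$ and $f_\eps$ are real functions such that
\[
\delta_\eps=\sup_z|f_\eps(z)|^{1/2}+\sup_z|a_\eps(z)-1|+\big|\|f_\eps\|_{L^2(\nu_\eps)}-1\big|\to0 .
\]
On a fixed ball the jumps are at most $C\delta_\eps^2$. Integrate $\sigma^\eps(x,\cdot)$ and $\sigma(x)f_\eps/\|f_\eps\|_{L^2(\nu_\eps)}$ against the same Gaussian white noise on $(Z,\nu_\eps)$. This shows that the $d_*$-distance of the two covariances is at most $C\delta_\eps$. So Theorem \ref{rate} applies with $\delta=C\delta_\eps$.

For instance, let $\nu_\eps(dz)=|z|^{-1-\kappa}dz$ with $0<\kappa<2$, let $a_\eps=1$, and let $f_\eps$ be the $L^2$-normalization of $z\mathbf 1_{\{|z|\le\eps\}}$. Then $\delta_\eps$ is of order $\eps^{\kappa/4}$.}
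\end{example}

\begin{example}
{\rm Start from any family that satisfies (H.2) and (H.3), and take $\eps=1/n$. Add independent jumps $\pm n^{-1}e_n$, each at rate $n^2/2$, and jumps $\pm ne_1$, each at rate $n^{-2}/2$. Both hypotheses remain true, with a larger $K$, so $u^\eps$ still converges in law to $u$. Conditions (a), (b) and (c) all fail, and the untruncated covariances do not converge to $Q$.}
\end{example}

Finally we show that Theorem \ref{rate} is optimal over the class of equations with a given constant $K$. Additive noise suffices.

\begin{proposition}\label{sharp}
Let $h=0$, $F=0$ and $T>0$. There is a constant $c>0$ with the following properties.

(i) For each $n$ there are constant coefficients $\sigma$ and $\sigma^\eps$ that satisfy (H.1) and (H.2) with $K=1$, have equal covariances, and have jumps of norm $1/n$. Thus (\ref{hyp}) holds with $\delta=n^{-1/2}$. Under any coupling, with probability tending to one as $n\to\infty$,
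\[
\Big(\int_0^T\|u^\eps-u\|_\alpha^2dt\Big)^{1/2}\ge c\,\delta^{1-\alpha}\qquad\text{for all }\alpha\in[0,1].
\]

(ii) Let $\sigma^\eps=0$, $\sigma^1=e_n$, and $\sigma^i=0$ for $i>1$. Then (\ref{hyp}) holds with $\delta=\lambda_n^{-1/2}$. For large $n$, with probability at least $1/2$,
\[
\sup_{t\le T}\|u^\eps(t)-u(t)\|\ge c\,\delta\log^{1/2}(1/\delta).
\]
\end{proposition}

\noindent{\bf Proof}. Let $y=\cS(\sigma W)$ and $y^\eps=\cS M^\eps$. The difference $u-y$ solves the Stokes equation with forcing $-B(u)$ and zero initial value. By (\ref{b}),
\begin{equation}\label{rem}
\en{u-y}{T}\le C\en{u}{T}\sup_{t\le T}\|u(t)\| ,
\end{equation}
and the same holds for $u^\eps-y^\eps$.

\vskip 0.2cm
(i) Let $J=\{n+1,\dots,2n\}$, and let $a\in(0,1]$ be a constant to be chosen. Let each of the jumps $\pm n^{-1}e_k$, $k\in J$, occur at rate $an/2$. Take $\sigma^k=\sqrt{a/n}\,e_k$ for $k\in J$, and $\sigma^k=0$ otherwise. Both covariances equal $Q=\frac an\sum_{k\in J}e_k\otimes e_k$, whose trace is $a$. Define
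\[
\Psi(v)=\int_0^T\sum_{k\in J}|(v(t),e_k)|\,dt .
\]
By the Cauchy-Schwarz inequality and (\ref{weyl}),
\begin{equation}\label{lip}
|\Psi(v)-\Psi(v')|\le Cn^{(1-\alpha)/2}\Big(\int_0^T\|v-v'\|_\alpha^2dt\Big)^{1/2},\qquad0\le\alpha\le1 .
\end{equation}

The jumps are symmetric, so the compensator vanishes and
\[
\E|(y^\eps(t),e_k)|\le\frac1n\cdot\frac{an}{\lambda_k}\le\frac{C_1a}{n}.
\]
On the other hand, $(y(t),e_k)$ is Gaussian with variance $a(1-e^{-2\lambda_kt})/(2n\lambda_k)$. Hence $\E|(y(t),e_k)|\ge c_1\sqrt a/n$ for $t\ge1/\lambda_k$. The constants $c_1$ and $C_1$ depend only on $\mathcal O$. Fix $a$ so small that $C_1a\le c_1\sqrt a/4$. Then, for large $n$,
\[
\E\Psi(y)-\E\Psi(y^\eps)\ge c_1\sqrt a\,T/4 .
\]
For each of the two processes, the $n$ coordinates are independent and have second moments at most $Cn^{-2}$. So the variances of $\Psi(y)$ and $\Psi(y^\eps)$ are $O(1/n)$.

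It remains to pass from $y,y^\eps$ to $u,u^\eps$. We have $d_*(Q,0)^2=\tr(A^{-1}Q)\le C/n$. Apply Theorem \ref{rate} twice, each time replacing one of the two noises by zero. It shows that $\sup_t\|u(t)\|$ and $\sup_t\|u^\eps(t)\|$ tend to zero in probability. By (\ref{rem}), Lemma \ref{energy}(i) and (\ref{lip}) with $\alpha=1$, both $\Psi(u)-\Psi(y)$ and $\Psi(u^\eps)-\Psi(y^\eps)$ tend to zero in probability.

Thus $\Psi(u)$ and $\Psi(u^\eps)$ concentrate near values that differ by at least $c_1\sqrt a\,T/4$. This statement involves only the marginal laws, so it holds under every coupling. Now (\ref{lip}) gives (i).

\vskip 0.2cm
(ii) Here $u^\eps=0$ and $d_*(0,Q)=\lambda_n^{-1/2}=\delta$. The variables
\[
\big(y((k+1)\delta^2)-e^{-1}y(k\delta^2),e_n\big),\qquad0\le k<\lfloor T\delta^{-2}\rfloor,
\]
are independent centered Gaussians with variance $(1-e^{-2})\delta^2/2$. Hence $\sup_t\|y(t)\|\ge c\delta\log^{1/2}(1/\delta)$ with probability tending to one. By (\ref{rem}),
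\[
\sup_{t\le T}\|y(t)\|\le\big(1+C\en{u}{T}\big)\sup_{t\le T}\|u(t)\| .
\]
By Lemma \ref{energy}(i), the first factor is bounded by a constant with probability at least $3/4$. This proves (ii). $\blacksquare$

\begin{remark}
{\rm Part (i) shows that the square root of the jump size is the correct order even when the covariances agree exactly, and that no rate is possible at $\alpha=1$. These are statements about the whole class; a particular noise may be approximated faster. Part (ii) shows that the best exponent of the logarithm in (\ref{rate1}) lies between $1/2$ and $7/2$. The constant in Theorem \ref{rate} depends on $\eta$, and we do not claim the same rates in expectation.}
\end{remark}

\end{document}
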